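# The Universal Approach of Rotating Bodies to the Extreme Kerr Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is proved that rotating bodies approach the extreme Kerr solution in a universal way. Let a stationary, axially and reflectionally symmetric body with non-negative energy density and meridional pressure have a coordinate radius $R$ that is small compared with its mass $M$. Then $|J|/M^2=1+O(R^2/M^2)$, and each Geroch–Hansen multipole moment agrees with that of the Kerr solution with the same $M$ and $J$ up to a relative error of order $R^3/M^3$. At that order, the deviations of all moments are fixed multiples of the deviation of the quadrupole. For uniformly rotating fluids that do not become arbitrarily thin and whose surface particles are bound, $R/M$ is of the order of the inverse redshift. For these bodies, this proves the conjecture of Labranche, Petroff and Ansorg and the stronger one of Kleinwächter, Labranche and Meinel.

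**Keywords:** black hole limit; stationary and axisymmetric spacetimes; multipole moments; rings; strange matter

## 1 Introduction

The subject of this paper is the way in which the field of a rotating body tends to that of a black hole. Parametric transitions to the extreme Kerr solution are known for discs of dust [1,2] and, numerically, for fluid rings [3,4]. They are characterized by $e^{V_0}\to0$, where $e^{-V_0}-1$ is the surface redshift [5]. Labranche, Petroff and Ansorg [6] found such a transition for strange matter rings. Their data led them to conjecture that the normalized multipole moments $y_n$ obey

$$\frac{dy_n}{dy_0}(y_0=1)=n+1 \tag{1}$$

along every such sequence. Kleinwächter, Labranche and Meinel [7] (see also [8]) expanded the exact disc solution about the limit and found that its moments satisfy

$$P_n=M(iJ/M)^n\left[1+O(e^{3V_0})\right]. \tag{2}$$

They checked this numerically for rings and suggested that it is general. Related work treats charged discs [9], charged fluids [10], numerically constructed shells [11] and perturbations of the Schwarzschild metric [12]. To our knowledge, (1) and (2) have so far been derived only for the disc.

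Our method requires neither an explicit solution nor an expansion along a sequence. We prove inequalities for a single body, with constants that do not depend on its matter. They take the form

$$P_n=M(iJ/M)^n\left[1+\kappa_nQ+O(R^4/M^4)\right],\qquad Q=O(R^3/M^3),$$

where $Q$ is the relative deviation of the quadrupole and the $\kappa_n$ are universal numbers. Differential rotation and anisotropic stresses are allowed. For uniformly rotating fluids, we then deduce (1) and (2) under the assumptions of Sec. 5. The existence of ring sequences with $e^{V_0}\to0$ is not proved here and continues to rest on the numerical work.

Two sets of known tools are combined. The first comes from the study of black hole uniqueness and of the mass–angular momentum inequality. It consists of Brill's mass formula [13,14], the convexity argument of Schoen and Zhou [15] and the maximum principle for the distance between harmonic maps, as used by Weinstein [16]. The second is the linear problem of the Ernst equation in the form of Hauser and Ernst [17]. The idea of integrating such a problem along the axis and around the body, and of using a rotating frame, is taken from Neugebauer and Meinel [18].

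Section 2 lists the assumptions. In Sec. 3, we show that a body with $R\ll M$ necessarily lies at the bottom of an extreme Kerr throat. The multipole moments are determined in Sec. 4. In Sec. 5, the bound on the escape energy is used to relate $R$ to the redshift, and Sec. 6 collects the results.

Geometrized units are employed. The letter $C$ denotes positive absolute constants that may change from line to line, and $x\asymp y$ means $C^{-1}\le x/y\le C$. Constants in $O$-terms involving $R$ are absolute too, except that those in formulae for the $n$th moment may depend on $n$.

## 2 Matter and metric

We write the line element on $\mathbb R\times\mathbb R^3$ as

$$ds^2=e^{2\alpha}(d\rho^2+d\zeta^2)+X(d\varphi-\omega\,dt)^2-N^2dt^2,\qquad X=\rho^2e^{2\sigma},\quad N=Be^{-\sigma}, \tag{3}$$

and put $W=N\sqrt X=\rho B$. These are the global coordinates of [6]. We set $\rho=r\sin\theta$ and $\zeta=r\cos\theta$. The symbols $\nabla$, $\triangle$ and $d^3x$ refer to Euclidean space with the cylindrical coordinates $(\rho,\zeta,\varphi)$.

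The functions $\alpha$, $\sigma$, $\omega$ and $B>0$ depend only on $\rho$ and $\zeta$ and are even in $\zeta$. They are of class $C^1$ on $\mathbb R^3$ with locally square integrable second derivatives, so the density may jump at the surface. Regularity requires $\alpha=\sigma$ on the axis. The region $r>R$ is a smooth vacuum, and as $r\to\infty$ we have the differentiable expansions

$$\sigma=\frac Mr+O(r^{-2}),\qquad \omega=\frac{2J}{r^3}+O(r^{-4}),\qquad B-1,\ \alpha-\sigma=O(r^{-2}). \tag{4}$$

The orientation is chosen such that $J\ge0$. Until Sec. 5, the only conditions on the matter are

$$\mu:=T_{ik}n^in^k\ge0,\qquad \Pi:=T^\rho{}_\rho+T^\zeta{}_\zeta\ge0, \tag{5}$$

where $n^i$ is the unit normal of the slices $t=\text{const}$.

Two of Einstein's equations (see [1,20]) are needed inside the body. The first is

$$W_{,\rho\rho}+W_{,\zeta\zeta}=8\pi\Pi e^{2\alpha}W. \tag{6}$$

If $\rho$ is read as the radius in $\mathbb R^3$, it says that $B$ is subharmonic on $\mathbb R^4$ and harmonic for $r>R$. The maximum principle gives

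$$0<B\le1,\qquad 1-B\le R^2/r^2. \tag{7}$$

The second is the Hamiltonian constraint

$$-(\partial_\rho^2+\partial_\zeta^2)(\alpha-\sigma)-2\triangle\sigma=\mathcal E+8\pi\mu e^{2\alpha},\qquad \mathcal E:=|\nabla\sigma|^2+\frac{X}{4N^2}|\nabla\omega|^2 .$$

The first term integrates to zero over $\mathbb R^3$, because $\alpha-\sigma$ vanishes on the axis and decays at infinity. What remains is Brill's formula

$$8\pi M=\int\left(\mathcal E+8\pi\mu e^{2\alpha}\right)d^3x. \tag{8}$$

We denote by $I(s)\ge0$ the contribution of the ball $r<s$ to this integral.

## 3 Throat geometry

A long throat was seen to form around the disc in [1] and around rings in [6]. We show that it is forced by (7) and (8).

### 3.1 Comparison with the Extreme Kerr Metric

For $r>R$, the vacuum equations provide a twist potential $Y$ with

$$Y_{,\rho}=\frac{X^2}{W}\,\omega_{,\zeta},\qquad Y_{,\zeta}=-\frac{X^2}{W}\,\omega_{,\rho},$$

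so that $\mathcal E=|\nabla\sigma|^2+|\nabla Y|^2/4X^2$. By (4), it can be normalized such that $Y=\pm4J+O(\sin^4\theta)$ near the upper and lower parts of the axis, uniformly for large $r$. We regard $\Phi=(X,Y)$ as a map into the hyperbolic plane with the metric $(dX^2+dY^2)/4X^2$.

The extreme Kerr solution with the same $J$ has the mass $\ell:=\sqrt J$. It is described by the harmonic map $\Phi_0=(X_0,Y_0)$ with

$$
\begin{aligned}
X_0&=\rho^2e^{2\sigma_0}=\left[(r+\ell)^2+\ell^2+\frac{2\ell^3(r+\ell)\sin^2\theta}{\Sigma}\right]\sin^2\theta,\\
Y_0&=2\ell^2(3\cos\theta-\cos^3\theta)+\frac{2\ell^4\cos\theta\sin^4\theta}{\Sigma},
\end{aligned}\tag{9}
$$

where $\Sigma=(r+\ell)^2+\ell^2\cos^2\theta$. Its density $\mathcal E_0$ satisfies $\int\mathcal E_0\,d^3x=8\pi\ell$ [14]. From (9) one reads off, uniformly in $\ell\geq 0$,

$$X_0\asymp(r+\ell)^2\sin^2\theta,\qquad |\nabla\sigma_0|+\frac{|\nabla Y_0|}{X_0}\le\frac Cr. \tag{10}$$

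Let $\psi\ge|\sigma-\sigma_0|$ be the hyperbolic distance between $\Phi$ and $\Phi_0$. At each point, join $\Phi_0$ to $\Phi$ by the geodesic $\Phi_\tau$, $0\le\tau\le1$. Let $\psi_1,\psi_2$ be the orthonormal components of its initial velocity in the $X$ and $Y$ directions.

Since the curvature is negative, $\partial_\tau^2|\nabla\Phi_\tau|^2\ge2|\nabla\psi|^2$ holds (Sec. 2.1 of [15]). Since $\Phi_0$ is harmonic, the first derivative at $\tau=0$ is the divergence $2\nabla\cdot\langle\nabla\Phi_0,\partial_\tau\Phi_\tau\rangle$. Furthermore, $|\nabla\Phi|^2=\mathcal E+2\nabla\cdot(\sigma\nabla\ln\rho)+\rho^{-2}$, and likewise for $\Phi_0$. Off the axis, Taylor's formula thus yields

$$
\begin{gathered}
\mathcal E-\mathcal E_0\ge|\nabla\psi|^2+2\nabla\cdot\mathbf Z,\\
\mathbf Z=\psi_1\nabla\sigma_0+\psi_2\frac{\nabla Y_0}{2X_0}+(\psi_1-\sigma+\sigma_0)\nabla\ln\rho .
\end{gathered}\tag{11}
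$$

We integrate this over $r>s$, where $s\ge6R$, and consider the three boundaries in turn.

- At the axis, $(Y-Y_0)/X_0\to0$ and hence $\psi_1-\sigma+\sigma_0\to0$. The flux of $\mathbf Z$ through a thin cylinder tends to zero.
- At infinity, $\psi=O(1/r)$ and $\psi_1-\sigma+\sigma_0=O(\psi^2)$. The radial component of $\mathbf Z$ is $O(r^{-3})$ and there is no flux.
- On $r=s$, the radial component is at most $C\psi/s$ in modulus, by (10).

Define $\Theta\geq 0$ by $s\Theta^2=\int_{r>s}|\nabla\psi|^2d^3x$, which is finite by (11). Integrating inwards from infinity and using the Cauchy–Schwarz inequality, we see that the mean of $\psi$ over any sphere $r\ge s$ is at most $\Theta$. By (10), $\int_{r>s}\mathcal E_0\,d^3x\ge8\pi\ell-Cs$. Equation (8) now gives

$$I(s)+s\Theta^2\le8\pi(M-\ell)+Cs(1+\Theta). \tag{12}$$

### 3.2 Weyl Coordinates and the Size of the Deviation

The left side of (12) is quadratic in $\Theta$. We next bound $M-\ell$ linearly in $\Theta$.

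Put $z=\zeta+i\rho$. For $|z|>R$, the odd extension of $W$ is harmonic. It is therefore the imaginary part of a function

$$z'=\zeta'+i\rho'=z+\sum_{k\ge1}c_kz^{-k}$$

with real $c_k$. Taking Fourier coefficients as $r\to R$ and using $|W-\rho|\le\rho$, we find $|c_k|\le R^{k+1}$. For $r\ge4R$, it follows that

$$|z'-z|\le\frac R3,\qquad \left|\frac{z_1'-z_2'}{z_1-z_2}-1\right|\le\frac19,\qquad \frac{15}{16}\le\frac{\rho'}{\rho}\le1. \tag{13}$$

The Weyl coordinates $(\rho',\zeta')$ thus cover all of $r':=|z'|\ge5R$. In these coordinates $\Phi$ is a harmonic map.

Let $\psi'$ be the distance between $\Phi$ and $\Phi_0(z')$. By (10), $\Phi_0$ is uniformly Lipschitz as a function of $\ln r$ and $\ln\tan(\theta/2)$. By (13), these two variables change by bounded amounts under $z\mapsto z'$; for the second one, use $\tan(\theta/2)=\rho/(r+\zeta)$ when $\zeta\ge0$, and the reflectional symmetry. Hence $\psi'\le\psi+C$.

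The distance between two harmonic maps into the hyperbolic plane is subharmonic [21,16]. As $\psi'$ is locally bounded and the axis has zero capacity, this remains true across the axis. We apply the mean value inequality to balls of radius $s/2$ centred on $r'=2s$. They lie in $s\le r\le3s$, where the two volume elements are comparable. Hence $\psi'\le C(1+\Theta)$ on $r'=2s$. Since $\psi'$ vanishes at infinity, the maximum principle gives

$$\psi'\le C(1+\Theta)\,\frac{s}{r'}\qquad(r'\ge2s). \tag{14}$$

On the other hand, (4) shows that

$$r'\psi'\ge\frac{r'}{2}\left|\ln\frac{X}{X_0(z')}\right|\longrightarrow|M-\ell|\qquad(r'\to\infty).$$

Therefore $|M-\ell|\le Cs(1+\Theta)$. Inserting this in (12), we obtain $I(s)/s+\Theta^2\le C(1+\Theta)$, and so $\Theta\le C$. We have proved the following.

**Result I.** *Every body of Sec. 2 satisfies*

$$|M-\sqrt J|\le CR,\qquad I(s)\le Cs\quad(s\ge6R),\qquad \psi'\le\frac{CR}{r'}\quad(r'\ge12R). \tag{15}$$

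Together with (10) and $N=\rho'/\sqrt X$, the last inequality implies

$$N\asymp\frac{r'}{r'+M}\qquad(r'\ge12R). \tag{16}$$

In the equatorial plane, $X_0=4\ell^2+r^2(r+3\ell)/(r+\ell)$. For $12R\le r'\le M$, we thus find there

$$\frac{\sqrt{g_{\varphi\varphi}}}{M}=2+O\!\left(\frac R{r'}+\frac{r'^2}{M^2}\right).$$

This is the plateau observed numerically in [6].

## 4 Multipole Moments

In this section we work in Weyl coordinates and drop the primes. We put

$$\delta=R/M,\qquad a=J/M,$$

and assume $\delta\le\delta_0$ for a sufficiently small absolute constant $\delta_0$. By (15), $a=M[1+O(\delta)]$.

### 4.1 The Definition of the Moments

On the axis, the Ernst potential is $f=N^2+ib$, where $b_{,\zeta}=2\omega$ and $f\to1$ at infinity. On the upper part of the axis one expands

$$\xi:=\frac{1-f}{1+f}=\sum_{n\ge0}\frac{m_n}{\zeta^{n+1}},\qquad m_0=M,\quad m_1=iJ. \tag{17}$$

Reflectional symmetry makes $m_n/i^n$ real [22,23].

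The Geroch–Hansen moment $P_n$ [24,25] is a polynomial in $m_0,\dots,m_n$ and their conjugates. It is homogeneous of degree $n+1$ if $m_k$ is assigned the degree $k+1$ [26]. With $M_{jk}=m_jm_k-m_{j-1}m_{k+1}$, one has $P_n=m_n$ for $n\le3$ and

$$
\begin{aligned}
P_4&=m_4-\tfrac17M_{20}m_0,\\
P_5&=m_5-\tfrac13M_{30}m_0+\tfrac1{21}M_{20}m_1,\\
P_6&=m_6+\tfrac1{33}M_{20}m_0^3-\tfrac5{231}M_{20}m_2+\tfrac4{33}M_{30}m_1-\tfrac8{33}M_{31}m_0-\tfrac6{11}M_{40}m_0 .
\end{aligned}\tag{18}
$$

The Kerr solution has $\xi=M/(\zeta-ia)$ and $P_n=m_n=M(ia)^n$ [25,27]. Being a polynomial identity, this holds for $a>M$ as well.

### 4.2 The Field at the Bottom of the Throat

The vacuum equations read

$$\triangle\ln N=\tfrac12\rho^2N^{-4}|\nabla\omega|^2,\qquad \nabla\cdot(\rho^2N^{-4}\nabla\omega)=0. \tag{19}$$

For constants $r_0,k>0$ and $\Omega_*$, they are invariant under

$$\hat z=\frac z{r_0},\qquad \hat N=\frac{k}{r_0}N,\qquad \hat\omega=\frac{k^2}{r_0}(\omega-\Omega_*), \tag{20}$$

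which is the scaling behind the near-horizon limit [28]. Unless stated otherwise, we choose $r_0=24R$, $k=M$ and $\Omega_*=\omega(\rho=0,\zeta=r_0)$.

On the shell $\frac12<\hat r<2$, we have $\hat N\asymp1$ by (16). If $\hat\rho$ is read as the radius in $\mathbb R^4$, the second equation in (19) is the uniformly elliptic equation $\nabla\cdot(\hat N^{-4}\nabla\hat\omega)=0$ in $\mathbb R^5$. The bound $I(49R)\le CR$ shows that the five-dimensional Dirichlet integral of $\hat\omega$ over the shell is at most $C$.

We now apply standard interior estimates [29], shrinking the shell slightly at each step. The Poincaré inequality and the De Giorgi–Nash theorem bound $\hat\omega$ in $C^{0,\eta}$ for an absolute $\eta\in(0,\frac12)$. By Caccioppoli's inequality, its Dirichlet integral over any five-dimensional ball of radius $s$ is then at most $Cs^{3+2\eta}$.

It follows that the right side of the first equation in (19) has an integral of at most $Cs^{1+2\eta}$ over any three-dimensional ball of radius $s$. Indeed, if the centre lies within $2s$ of the axis, we enlarge the ball to one centred on the axis, for which this integral is comparable to the five-dimensional one. Otherwise, the five-dimensional bound gives $Cs^{2\eta}$ for the integral over the meridional disc, and the azimuthal direction contributes a factor $Cs$.

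The Newtonian potential of such a source is bounded in $C^{0,\eta}$, and hence so is $\ln\hat N$. Schauder's estimate for the second equation now bounds $\nabla\hat\omega$. The source of the first equation is therefore bounded, which bounds $\nabla\hat N$. Altogether,

$$|\ln\hat N|+|\hat\omega|+|\nabla\hat N|+|\nabla\hat\omega|\le C\qquad\text{on }\hat r=1. \tag{21}$$

### 4.3 The Continuation of the Axis Potential

To carry (21) over to the axis potential, we use the linear problem of [17]. The formulae are derived here because their precise form matters. Let

$$G=\begin{pmatrix}X\omega&X\omega^2-N^2\\-X&-X\omega\end{pmatrix},\qquad S=\frac G\rho,\qquad S^2=1 .$$

Equations (19) give $(SG_{,\rho})_{,\rho}+(SG_{,\zeta})_{,\zeta}=0$. Hence there is a matrix $H$ with

$$H_{,z}=(1+S)G_{,z},\qquad H_{,\bar z}=(1-S)G_{,\bar z}. \tag{22}$$

Every term of $G\,dG$ contains $X=\rho^2/N^2$ or $dX$. The entries of $dH$ are therefore polynomials in $\rho$, $N^{\pm1}$, $\omega$ and the first derivatives of $N$ and $\omega$.

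Differentiating $GH_{,z}=\rho H_{,z}$ and $GH_{,\bar z}=-\rho H_{,\bar z}$ and subtracting, we find

$$2\rho H_{,z\bar z}=(G_{,\bar z}-\rho_{,\bar z})H_{,z}-(G_{,z}+\rho_{,z})H_{,\bar z}=-\tfrac12[H_{,z},H_{,\bar z}],$$

where the second step uses $S\,dG+dG\,S=2\,d\rho$. This is the integrability condition of

$$dF=\mathcal AF,\qquad \mathcal A(w)=\frac i2\left(\frac{H_{,z}\,dz}{w-z}+\frac{H_{,\bar z}\,d\bar z}{w-\bar z}\right), \tag{23}$$

in which $w$ is a complex parameter.

Write $U(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}$. Under (20), $\hat G=r_0^{-1}\Lambda G\Lambda^{-1}$ holds, and hence

$$\hat{\mathcal A}(w/r_0)=\Lambda\,\mathcal A(w)\Lambda^{-1},\qquad \Lambda=\operatorname{diag}(k^2/r_0,1)\,U(\Omega_*). \tag{24}$$

On the axis, (22) gives

$$H_{,\zeta}=G_{,\zeta}-iSG_{,\rho}=\begin{pmatrix}-2i&-f_{,\zeta}\\0&0\end{pmatrix},$$

so that (23) is solved there by

$$F_0(\zeta)=\operatorname{diag}\!\left(\frac1{2(w-\zeta)},1\right)U(-if(\zeta)).$$

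For a path $\Gamma$ from the axis point $\zeta_1$ to the axis point $\zeta_2$, let $T_\Gamma$ be the transport matrix of (23), and set

$$[\Gamma]=F_0(\zeta_2)^{-1}\,T_\Gamma\,F_0(\zeta_1).$$

This matrix is multiplicative in $\Gamma$ and is unchanged by deformations that avoid the poles of $\mathcal A$. It equals $1$ for segments of the axis that do not contain $w$. Let $K(w)$ be its value for the semicircle $r=r_0$ from $-r_0$ to $r_0$. Then $K$ is holomorphic for $|w|>r_0$. For real $w>r_0$, we evaluate it with the help of two other semicircles.

The first is $z=w+se^{i\vartheta}$, with $s$ small and $\vartheta$ running from $\pi$ to $0$. Along it, $\mathcal A=-\frac i2H_{,\rho}\,d\vartheta$. The matrix $H_{,\rho}=G_{,\rho}+iSG_{,\zeta}$ is $O(\rho)$, and its lower left entry is $-2\rho/N^2+O(\rho^3)$. Thus $T_\Gamma=1+O(s)$, with the lower left entry $-2is/N^2+O(s^2)$. Letting $s\to0$, we obtain

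$$[\Gamma]=U(if)\begin{pmatrix}-1&0\\-i/N^2&1\end{pmatrix}U(-if)=\frac i{N^2}\begin{pmatrix}b&|f|^2\\-1&-b\end{pmatrix}=:\Xi(f),$$

where $f=f(w)$. Note that $\Xi(f)^2=1$.

The second is $r=s$ with $s\to\infty$. We apply (20) and (24) with $(s,s,0)$ in place of $(r_0,k,\Omega_*)$, for which $\Lambda F_0=\hat F_0$. By (4), the rescaled fields tend in $C^1$ to those of flat space on the unit semicircle, while $w/s\to0$. Hence $[\Gamma]$ equals the value for a semicircle centred on the pole in flat space, which is $\Xi(1)$.

The large semicircle can be deformed into the semicircle $r=r_0$, the small semicircle and three segments of the axis. Therefore $\Xi(1)=\Xi(f)K$, that is,

$$K(w)=\frac1{N^2}\begin{pmatrix}|f|^2&-b\\-b&1\end{pmatrix}\Bigg|_{\rho=0,\ \zeta=w}\qquad(w>r_0). \tag{25}$$

This is the known relation between the monodromy matrix and the axis potential [19,18]. What we add to it is a bound in the complex plane.

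By (21), the transport matrix $\hat T$ of $\hat{\mathcal A}$ along $\hat r=1$ satisfies $|\hat T-1|\le CR/|w|$ for $|w|\ge2r_0$. Using (24), we find

$$K=U(\lambda_+)\,\tilde K\,U(-\lambda_-),\qquad \lambda_\pm(w)=if(\pm r_0)-2\Omega_*(w\mp r_0),$$

with

$$\tilde K_{11}=\frac{w-r_0}{w+r_0}\hat T_{11},\qquad \tilde K_{22}=\hat T_{22},\qquad \tilde K_{21}=\frac{M^2\,\hat T_{21}}{2r_0(w+r_0)} .$$

Writing $q=K_{21}$, we thus have for $|w|\ge2r_0$

$$|q|\le\frac{CM^2}{|w|^2},\qquad K_{11}=1+\lambda_+q+O\!\left(\frac R{|w|}\right),\qquad K_{22}=1-\lambda_-q+O\!\left(\frac R{|w|}\right). \tag{26}$$

The essential point is that the $\lambda_\pm$ are polynomials of degree one in $w$.

### 4.4 Multipole Moments of Compact Bodies

For real $w$, (25) can be written as

$$K_{11}=\frac{|1-\xi|^2}{1-|\xi|^2},\qquad K_{22}=\frac{|1+\xi|^2}{1-|\xi|^2},\qquad q=\frac{2\,\Im\xi}{1-|\xi|^2}.$$

It follows that $\xi$ has the meromorphic continuation

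$$\xi=\frac{K_{11}+K_{22}-2}{K_{22}-K_{11}-2iq}, \tag{27}$$

and that the Laurent series at infinity begin with

$$K_{11},\,K_{22}=1\mp\frac{2M}w+\frac{2M^2}{w^2}+\dots,\qquad q=\frac{2J}{w^2}+\frac{2(\Im m_3+JM^2)}{w^4}+\dots \tag{28}$$

By Cauchy's estimate, the error terms in (26) contribute $O(R)$ to the coefficient of $w^{-1}$ and $O(R^2)$ to that of $w^{-2}$. Comparison with (28) gives

$$M-2\Omega_*J=O(R),\qquad \lambda_\pm(0)=\pm\frac Ma+O(\delta^2). \tag{29}$$

On the circle $|w|=2r_0$, we therefore have $\lambda_\pm=(\pm M-w)/a+O(\delta^2)$ and $q=O(\delta^{-2})$. By (26), the functions

$$\Delta_1=\frac a2(K_{11}+K_{22}-2)-Mq,\qquad \Delta_2=\frac a2(K_{22}-K_{11})-wq$$

are $O(M)$ on this circle. By (28), they vanish to third order at infinity. Similarly, $w^2q-2J$ is $O(M^2)$ on the circle and vanishes to second order. The maximum modulus principle yields

$$|\Delta_j|\le\frac{CMR^3}{|w|^3},\qquad |w^2q-2J|\le\frac{CM^2R^2}{|w|^2}. \tag{30}$$

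Choose $r_1$ to be a fixed multiple of $R$, large enough that $|w^2q|\ge J$ for $|w|\ge r_1$. The functions $e_j=\Delta_j/q$ are holomorphic there, and (27) becomes

$$\xi(w)=\frac{M+e_1(w)}{w-ia+e_2(w)},\qquad |e_j(w)|\le\frac{CR^3}{M|w|}\qquad(|w|\ge r_1). \tag{31}$$

For small $\delta$, the denominator is close to $-ia$ on $|w|=r_1$ and has winding number zero there. It thus has exactly one zero $w_*$ outside this circle. If $A$ is the residue of $\xi$ at $w_*$, then

$$\xi-\frac A{w-w_*}=\sum_{n\ge0}\frac{h_n}{w^{n+1}}$$

is holomorphic for $|w|\ge r_1$. Both $A/(w-w_*)$ and $M/(w-ia)$ are holomorphic inside the circle, so

$$h_n=\frac1{2\pi i}\oint_{|w|=r_1}\left(\xi-\frac M{w-ia}\right)w^n\,dw .$$

By (31), the bracket is $O(\delta^2)$. With a constant independent of $n$, we conclude that

$$m_n=Aw_*^n+h_n,\qquad |h_n|\le M^{n+1}(C\delta)^{n+3}\qquad(n\ge0). \tag{32}$$

The cases $n=0$ and $n=1$ show that

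$$A=M-h_0,\qquad w_*=ia\left[1+\frac{h_0}M+O(\delta^4)\right].$$

For $n\ge2$, it follows that $m_n^*:=m_n/[M(ia)^n]$ equals $1+(n-1)h_0/M+O(\delta^4)$. In particular, $\Im m_3=-Ja^2[1+O(\delta^3)]$. Equations (28) and (30) give $|\Im m_3+JM^2|\le CM^2R^2$, and hence $|M^2-a^2|\le CR^2$.

By homogeneity, $P_n/[M(ia)^n]$ is a fixed polynomial $\mathcal P_n$ in $m_2^*,\dots,m_n^*$ and $M/a$. It equals $1$ whenever all the $m_k^*$ do. We expand it about that point and put

$$\kappa_n=\sum_{k=2}^n(k-1)\frac{\partial\mathcal P_n}{\partial m_k^*},$$

evaluated with all arguments equal to $1$. This brings us to the main result.

**Result II.** *There is an absolute constant $\delta_0>0$ with the following property. For a body of Sec. 2 with $\delta=R/M\le\delta_0$, define $Q$ by $P_2=-Ma^2(1+Q)$. Then (32) holds,*

$$\frac J{M^2}=1+O(\delta^2),\qquad Q=O(\delta^3), \tag{33}$$

*and for every $n\ge2$,*

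$$\frac{m_n}{M(ia)^n}=1+(n-1)Q+O(\delta^4),\qquad \frac{P_n}{M(ia)^n}=1+\kappa_nQ+O(\delta^4). \tag{34}$$

For $M=a=1$ and to first order in $Q$, one has $M_{20}=-Q$, $M_{30}=-iQ$, $M_{31}=0$ and $M_{40}=Q$. Equation (18) then gives

$$\kappa_2=1,\qquad\kappa_3=2,\qquad\kappa_4=\frac{22}7,\qquad\kappa_5=\frac{30}7,\qquad\kappa_6=\frac{115}{21}.$$

Universal relations persist at all higher orders, since (32) implies

$$\frac{m_{n+1}\,m_{n-1}}{m_n^2}=1+O(\delta^{n+2})\qquad(n\ge1). \tag{35}$$

Each further order in $\delta$ thus reveals at most one more number characterizing the source.

The disc of dust provides an independent check. It is less smooth than we assumed, but the interior entered the argument only through (7) and (8). These hold for the disc, with $B=1$ and a non-negative surface density. At fixed $\zeta/M$, (32) is equivalent at leading order to

$$f-f_{\rm Kerr}=\frac{2QM^3}{\zeta(\zeta+M-iM)^2}+O(\delta^4).$$

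This is precisely the dependence on $\zeta$ found for the exact solution in Eq. (36) of [7]. The coefficients published there correspond to $J/M^2-1\approx0.225\,\delta^2$ and $Q\approx0.228\,\delta^3$, so both orders in (33) are attained by the disc.

## 5 Escape energy

It remains to express $\delta$ through the redshift. We return to the coordinates of Sec. 2 and no longer assume that $\delta$ is small.

Consider a perfect fluid with energy density $\epsilon$, pressure $p$ and four-velocity $u=e^{-V}(\partial_t+\Omega\,\partial_\varphi)$. Here $\Omega\ge0$ is constant and $V=V_0$ on the surface. With $v=(\Omega-\omega)\sqrt X/N$ and $\gamma=(1-v^2)^{-1/2}$, the specific angular momentum $L=u_\varphi$ and the specific energy $E=-u_t$ satisfy

$$N=\gamma e^V,\qquad L=\gamma v\sqrt X,\qquad E=\gamma N+\omega L=e^V+\Omega L. \tag{36}$$

We make three assumptions.

(a) $0\le p\le\epsilon$.

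(b) $E\le1$ on the surface.

(c) The projection of the body onto the $\rho$-axis is an interval $[\rho_{\rm i},\rho_{\rm o}]$ with $\rho_{\rm o}-\rho_{\rm i}\ge\beta R$, where $\beta>0$.

Strange matter satisfies (a), since $\epsilon-3p$ is a positive constant. Condition (b) says that the escape energy $E-1$ is not positive. It is assumed in [5] and was verified numerically for a large class of rings in [6]. A ring lying in $|\zeta|\le\rho_{\rm o}$ satisfies (c) with $\beta=(1-\rho_{\rm i}/\rho_{\rm o})/\sqrt2$, so one value of $\beta$ serves for a whole sequence of such rings with fixed radius ratio. Constants depending only on $\beta$ are written $C_\beta$.

The field equation for $\omega$ is [1]

$$\nabla\cdot(\rho^2B^3N^{-4}\nabla\omega)=16\pi\rho^2B^3N^{-4}e^{2\alpha}(\epsilon+p)\gamma^2(\omega-\Omega).$$

The maximum principle in $\mathbb R^5$ gives the known inequalities $0\le\omega\le\Omega$ (cf. [30]), and hence $L\ge0$. On the surface, (36) and (b) therefore imply

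$$N^2=e^{V_0}\gamma N\le e^{V_0},\qquad \Omega L\le1,\qquad W^2=e^{2V_0}(X+L^2). \tag{37}$$

To use these relations, we need one surface point at which the metric is under control. In $\mathbb R^4$, Eq. (6) reads $\triangle\ln B+|\nabla\ln B|^2=16\pi pe^{2\alpha}$. The flux of $\nabla\ln B$ at infinity equals that of $\nabla B$ and is non-negative. Since $p\le\epsilon\le\mu$, integration gives

$$\int\rho^2|\nabla\ln B|^2d\rho\,d\zeta\le16\pi\int\rho^2pe^{2\alpha}d\rho\,d\zeta\le CR\,I(6R)\le CR^2 .$$

Consider the rectangle $\rho_{\rm o}-\beta R/2\le\rho\le\rho_{\rm o}$, $0\le\zeta\le13R$, on which $\rho\ge\beta R/2$. By the last estimate and $I(14R)\le CR$,

$$\int_{\rm rectangle}\left(|\nabla\sigma|^2+|\nabla\ln B|^2\right)d\rho\,d\zeta\le C_\beta .$$

Fubini's theorem and the Cauchy–Schwarz inequality provide a vertical segment across the rectangle along which $\sigma$ and $\ln B$ vary by at most $C_\beta$. At its upper end, (7) and (16) give $B\asymp1$ and $e^\sigma\asymp(M+R)/R$. By (c) and the reflectional symmetry, the segment meets the surface. At that point,

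$$W\ge R/C_\beta,\qquad \sqrt X\le C_\beta(M+R). \tag{38}$$

As $N=W/\sqrt X$, the first relation in (37) shows that $R\le C_\beta e^{V_0/2}(M+R)$. If $e^{V_0}$ is small enough, depending only on $\beta$, we thus have $\delta\le\delta_0$ and Sec. 4 applies. In particular, (29) gives $\Omega\ge\Omega_*\ge1/(CM)$, so that $L\le CM$ on the surface. The third relation in (37) then improves the estimate to

$$R\le C_\beta\,e^{V_0}M. \tag{39}$$

For the slope (1), we also need to know that $2\Omega M$ does not approach $1$ too quickly. Let $j=u^tu_\varphi=e^{-V}L$, and let $d\mathcal V$ be the proper volume element of a slice. The Komar integrals [1,5] give

$$M-2\Omega J=\int(\epsilon+3p)N\,d\mathcal V,\qquad J=\int(\epsilon+p)\,j\,N\,d\mathcal V. \tag{40}$$

In corotating coordinates, $j=-g_{t\varphi}/g_{tt}$ and $T^\varphi{}_t=0$. The corresponding field equation is therefore homogeneous even inside the fluid [20]:

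$$(W^{-1}e^{4V}j_{,\rho})_{,\rho}+(W^{-1}e^{4V}j_{,\zeta})_{,\zeta}=0 .$$

We have $\Omega j\le e^{-V_0}$ on the surface and $j=0$ on the axis. By the maximum principle, $\Omega j\le e^{-V_0}$ throughout the body. Equation (40) now gives $e^{V_0}\Omega J\le M-2\Omega J$. Combining this with $\Omega\ge\Omega_*$ and (29), we find

$$\frac{e^{V_0}}{2+e^{V_0}}\,M\le M-2\Omega J\le M-2\Omega_*J\le CR. \tag{41}$$

The normalized moments of [6] are $y_n=i(-2i\Omega)^{n+1}P_n$. Thus $y_0=2\Omega M$, and by Result II,

$$y_n=y_0^{n+1}\left(\frac J{M^2}\right)^n\left[1+O(\delta^3)\right],\qquad 1-y_0=\frac{M-2\Omega J}M+O(\delta^2). \tag{42}$$

Together with (33), (39) and (41), this proves the following.

**Result III.** *Let a uniformly rotating fluid satisfy (a)–(c), and let $e^{V_0}$ be smaller than a positive constant depending only on $\beta$. Then*

$$\frac{e^{V_0}}{C}\le\frac RM\le C_\beta e^{V_0},\qquad \frac{e^{V_0}}4\le1-y_0\le C_\beta e^{V_0}.$$

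*Equations (33)–(35) hold with $e^{V_0}$ in place of $\delta$, and*

$$y_n=y_0^{n+1}+O(e^{2V_0}),\qquad \frac{1-y_n}{1-y_0}=n+1+O(e^{V_0}), \tag{43}$$

*where the constants depend only on $\beta$ and $n$. In particular, (2) holds along every sequence of such bodies with fixed $\beta$ and $V_0\to-\infty$, and so does (1), as a one-sided derivative at $y_0=1$.*

For comparison, the strange matter ring of [6] with $\rho_{\rm i}/\rho_{\rm o}=0.7$ and $e^{V_0}=10^{-2}$ has $y_0=0.9813$ and $J/M^2=1.00014$. The leading term of (42) gives $y_4=0.910$, which is the value tabulated there.

## 6 Summary

It was proved that a body with non-negative energy density and meridional pressure can have a coordinate radius $R\ll M$ only if it is surrounded by an extreme Kerr throat. Its multipole moments then equal those of the Kerr solution with the same mass and angular momentum up to the order $R^3/M^3$. The deviation at that order has the same shape for all kinds of matter, and only its amplitude $Q$ depends on the body.

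For uniformly rotating fluids satisfying (a)–(c), the ratio $R/M$ is of the order $e^{V_0}$. The growth rate $n+1$ conjectured in [6] and the third order law proposed in [7] both follow, without any assumption that the sequence converges or depends smoothly on a parameter.

We have not computed the constants, and Result III does not cover sequences of rings that become infinitely thin as $V_0\to-\infty$. The argument also leaves open the signs of $J-M^2$ and $Q$, which are found to be positive in the known fluid examples [7,31].
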